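\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{assumption}{Assumption}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\FC}{\mathrm{FC}}

\begin{document}

\title{An analogue of It\^{o}'s theorem for products of FC-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of It\^{o}, a product of two abelian groups has a normal series of length two with abelian factors. We solve the corresponding problem for FC-groups, that is, for groups whose conjugacy classes are finite. We show that any product $G=AB$ of two FC-subgroups has a normal series of length at most six whose factors are FC-groups, and that length two does not suffice. No further hypothesis is placed on $A$, $B$, or $G$. As an application, we prove that $G$ is hyperabelian when $A$ and $B$ are in addition locally nilpotent.
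\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{FC-group} is a group in which every element has only finitely many conjugates. Abelian groups, finite groups, and restricted direct products of these are the basic examples. Following \cite{DM}, a group $G$ is called \emph{FC-soluble} if there is a series
\[ 1=G_0\leq G_1\leq\cdots\leq G_n=G \]
of normal subgroups of $G$ such that every $G_{i+1}/G_i$ is an FC-group. We shall refer to the least such $n$ as the \emph{FC-length} of $G$. Thus, FC-length is to FC-groups what derived length is to abelian groups.

\vspace{2mm}

The theory of products of groups rests on the following two results, which are due to It\^{o} \cite{Ito} and to Wielandt \cite{Wielandt} and Kegel \cite{Kegel}, respectively.

\begin{prop}\label{prop:ito}
If $G=AB$ for abelian subgroups $A$ and $B$, then $G''=1$.
\end{prop}

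\begin{prop}\label{prop:KW}
If $G=AB$ is finite and the subgroups $A$ and $B$ are nilpotent, then $G$ is soluble.
\end{prop}

It is a long-standing problem to find weaker hypotheses on $A$ and $B$ which still control the structure of an arbitrary infinite product $G=AB$; see \cite{AFG,KK} for background. Nilpotency does not give solubility: Li, Nasybullov, and Gong \cite{LNG} recently constructed finite products of an abelian group and a group of class two with unbounded derived length. On the positive side, N.~S.~Chernikov proved that a product of two central-by-finite groups is soluble-by-finite \cite[Theorem 2.2.5]{AFG}. He also obtained results on factors with finite or Chernikov derived subgroups \cite{Chernikov}. For abelian-by-finite factors, we refer to the account in \cite{AS}.

\vspace{2mm}

Central-by-finite groups are FC-groups with a uniform bound on the sizes of the classes. In this paper, we ask what happens for arbitrary FC-groups: \emph{is a product of two FC-groups FC-soluble?} We have found no answer in the literature, even to the weaker questions of whether such a product can be infinite and simple, or can contain a non-abelian free subgroup. One difficulty is that an FC-group need not satisfy any law, so that there is no identity in $A$ or $B$ to start from. Our main result gives an affirmative answer, with an absolute bound.

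\begin{thm}\label{thm:main}
Let $G=AB$ be the product of two FC-subgroups $A$ and $B$, and put $K=[A,B]$. There is a normal subgroup $P$ of $G$, contained in $K'$, such that all of
\[ G/K,\,\ K'/P,\,\ P'' \]
are FC-groups. In particular, the series
\[ 1\leq P''\leq P'\leq P\leq K'\leq K\leq G \]
shows that $G$ is FC-soluble of FC-length at most $6$.
\end{thm}

Since FC-groups are locally central-by-finite, and simple FC-groups are finite, we immediately obtain:

\begin{cor}\label{cor:amenable}
A product of two FC-groups is elementary amenable, and all of its simple sections are finite. In particular, it has no non-abelian free subgroup.
\end{cor}

Next, recall that a group is \emph{hyperabelian} if each of its non-trivial quotients has a non-trivial abelian normal subgroup. Theorem \ref{thm:main} allows us to extend Proposition \ref{prop:KW} from finite groups to FC-groups.

\begin{thm}\label{thm:KW}
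Let $G=AB$ be the product of two locally nilpotent FC-subgroups $A$ and $B$. Then $G$ is hyperabelian.
\end{thm}

Here one cannot ask for $G$ to be soluble, as is shown by the restricted direct product of the finite groups in \cite[Theorem 1]{LNG}.

\vspace{2mm}

There is also a consequence for the skew braces of \cite{GV}. It is known that a skew brace with abelian multiplicative group has metabelian additive group (see \cite{TQ} for the finite case). By the same reduction to a factorized group, we get:

\begin{cor}\label{cor:brace}
If the multiplicative group of a skew brace is an FC-group, then its additive group is FC-soluble of FC-length at most $6$.
\end{cor}

\begin{remark}
In Section \ref{sec:ex}, we shall exhibit a product of an abelian group and an FC-group whose FC-length is at least $3$. The literal translation of Proposition \ref{prop:ito} is therefore false, and the best possible constant in Theorem \ref{thm:main} lies between $3$ and $6$. We do not determine its exact value.
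\end{remark}

Let us explain the idea of the proof. When $A$ and $B$ are abelian, the calculation of It\^{o} is governed by the identity
\[ [v,a]^b=[v,a'],\mbox{ where } ab=b'a' \mbox{ with } a,a'\in A \mbox{ and } b,b'\in B, \]
and this holds for all $v\in G$. For FC-groups, it holds only up to a finite ambiguity which depends on $v$. We shall see in Section \ref{sec:actions} that the ambiguity disappears when $v$ is close to $1$ in the Bohr topology of an abelian or residually finite normal section. This yields the subgroup $P$. That there are enough such sections is proven in Section \ref{sec:local}. What remains resembles the base group of a wreath product, and it is treated in Section \ref{sec:finitary} by counting supports.

\section{Basic facts about products of FC-groups}\label{sec:basic}

All actions are on the right. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, so that
\[ [gh,k]=[g,k]^h[h,k] \mbox{ and } [g,hk]=[g,k][g,h]^k=[g,h][g^h,k]. \]
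For a subset $X$, we put $g^X=\{g^x:x\in X\}$. The elements $g\in G$ with $g^G$ finite form a characteristic subgroup $\FC(G)$, the \emph{FC-centre} of $G$.

\vspace{2mm}

Suppose that $g$ acts on a group $H$ as an automorphism. We shall say that $g$ is \emph{finitary on $H$} if $C_H(g)$ has finite index in $H$, or equivalently, if $[h,g]$ takes only finitely many values for $h\in H$. The automorphisms which are finitary on $H$ form a group.

\vspace{2mm}

We shall often use the following result of B.~H.~Neumann \cite{Neumann}.

\begin{lem}\label{lem:neumann}
If a group is the union of finitely many cosets of subgroups, then it is already the union of those cosets which belong to subgroups of finite index.
\end{lem}

Let us call a subset of a group $H$ \emph{small in $H$} if it is covered by finitely many cosets of subgroups of infinite index in $H$. Translates, inverses, and finite unions of small sets are small. By Lemma \ref{lem:neumann}, a subgroup of finite index is never small.

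\begin{assumption}
From here to the end of Section \ref{sec:KW}, the group $G=AB$ is the product of two FC-subgroups $A$ and $B$, and $K=[A,B]$. Every statement about $G$ remains valid with $A$ and $B$ interchanged.
\end{assumption}

Note that $K$ is normal in $G$ and lies in the normal closure of $A$ as well as in that of $B$. The group $G/K$ is a quotient of $A\times B$, so it is an FC-group.

\begin{lem}\label{lem:index}
If a subgroup $H$ of $G$ contains subgroups of finite index of both $A$ and $B$, then $H$ has finite index in $G$. In particular, we have $A\cap B\leq\FC(G)$.
\end{lem}
\begin{proof}
Write $A=\bigcup_i\alpha_i(A\cap H)$ and $B=\bigcup_j(B\cap H)\beta_j$ as finite unions. Then $G=\bigcup_{i,j}\alpha_iH\beta_j$ is a finite union of cosets of conjugates of $H$, and Lemma \ref{lem:neumann} applies. For the last claim, take $H$ to be a centralizer.
\end{proof}

\begin{lem}\label{lem:small}
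Let $X$ be small in $G$. If $A_0X=X$ for some subgroup $A_0$ of finite index in $A$, then $X\cap B$ is small in $B$.
\end{lem}
\begin{proof}
Cover $X$ by finitely many cosets $H_it_i$ with $|G:H_i|$ infinite. For any $\beta\in X\cap B$, the cosets $H_it_i\beta^{-1}$ cover $A_0$. By Lemma \ref{lem:neumann}, we have $1\in H_it_i\beta^{-1}$ for some $i$ such that $|A:A\cap H_i|$ is finite. For such $i$, the index $|B:B\cap H_i|$ is infinite by Lemma \ref{lem:index}. The sets $B\cap H_it_i$ for these $i$ cover $X\cap B$, and each of them is empty or a coset of $B\cap H_i$.
\end{proof}

The next lemma makes precise the finite ambiguity mentioned in the introduction.

\begin{lem}\label{lem:swap}
For any $a\in A$ and $b\in B$, there is a finite set $\Sigma(a,b)\subseteq A\times B$ with the following property. For all $v,w\in G$, we have
\[ a^vb^w=y^wx^v \mbox{ for some }(x,y)\in\Sigma(a,b). \]
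\end{lem}
\begin{proof}
For each of the finitely many elements of $a^Ab^B$, fix an expression $y_0x_0$ with $x_0\in A$ and $y_0\in B$. Let $\Sigma(a,b)$ be the union of the corresponding sets $x_0^A\times y_0^B$. Now write $vw^{-1}=\alpha\beta$ with $\alpha\in A$ and $\beta\in B$, and put $f=\alpha^{-1}v=\beta w$. Then
\[ a^vb^w=(a^\alpha b^{\beta^{-1}})^f=(y_0x_0)^f=(y_0^\beta)^w(x_0^{\alpha^{-1}})^v \]
for one of the chosen expressions $y_0x_0$.
\end{proof}

\begin{lem}\label{lem:displacement}
Let $N$ be a normal subgroup of $G$ and let $x\in A\cap NB$. There is a finite set $Y\subseteq N$ such that for every $g\in N$, the commutator $[x,g]$ is a product of two $G$-conjugates of elements of $Y$.
\end{lem}
\begin{proof}
For each $x_1$ in the finite set $x^A\cap NB$, fix an expression $x_1=n_1y_1$ with $n_1\in N$ and $y_1\in B$. Let $g=\alpha\beta\in N$, where $\alpha\in A$ and $\beta\in B$. Since $x^g\in NB$, the element $x_1=x^\alpha=(x^g)^{\beta^{-1}}$ lies in $NB$, and
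\[ [x,g]=x^{-1}n_1^\beta y_1^\beta=n_1^{\beta x}\cdot(x^{-1}y_1^\beta). \]
The second factor lies in $N$, and there are only finitely many possibilities for it. Let $Y$ consist of these possibilities together with the elements $n_1$.
\end{proof}

\section{Normal closures of elements of $K'$}\label{sec:local}

We begin with a statement about permutation groups. It is a form of Trofimov's theorem on bounded automorphisms of graphs \cite{Trofimov}. We include a direct proof, which follows the usual argument for Dietzmann's lemma \cite[14.5.7]{Robinson}.

\begin{lem}\label{lem:trofimov}
Let $M$ be a group generated by a normal subset $S=S^{-1}$, and let $M$ act on a set containing the point $\omega$. If $\omega^S$ is finite, then the orbit $\omega^{M'}$ is finite.
\end{lem}
\begin{proof}
We may assume that $M$ is transitive. Since $S$ is normal, the set $\eta^S$ is finite for every point $\eta$, and so is $\eta^{S^k}$, where $S^k$ is the set of products of $k$ elements of $S$. Let $E$ be the set of elements of $S^2$ which fix some point. It is normal and closed under inversion. If $e\in E$ fixes $\eta$, then $e$ permutes each of the finite sets $\eta^{S^k}$, whence all cycles of $e$ are finite.

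\vspace{2mm}

Choose $e_1,\dots,e_r\in E$ with $\omega^E=\{\omega^{e_1},\dots,\omega^{e_r}\}$, and choose $m\geq1$ such that every $e_i^m$ fixes $\omega$. For $f_1,\dots,f_k\in E$, we have
\[ \omega^{f_1f_2\cdots f_k}=\omega^{e_if_2\cdots f_k}=\omega^{f_2'\cdots f_k'e_i} \]
for some $i$ and some $f_j'\in E$. By induction, every point of $\omega^{E^k}$ has the form $\omega^{e_{i_1}\cdots e_{i_k}}$. If $k>r(m-1)$, then some $e_i$ occurs $m$ times. We may move these occurrences to the front, at the cost of conjugating the other factors, and then delete them. This shows that $\omega^{E^k}\subseteq\omega^{E^{k-m}}$, and so $\omega^{\langle E\rangle}$ is finite.

\vspace{2mm}

If $s,t\in S$ satisfy $\omega^s=\omega^t$, then $st^{-1}\in E$. Hence $M/\langle E\rangle$ is generated by a finite normal subset. Its centre then has finite index, and its derived subgroup is finite by Schur's theorem \cite[10.1.4]{Robinson}. Thus $M'$ is covered by finitely many cosets of $\langle E\rangle$, and the claim follows.
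\end{proof}

\begin{prop}\label{prop:local}
Every finite subset of $K'$ lies in a normal subgroup $N$ of $G$ with the following property. The intersection $R$ of all subgroups of finite index in $N$ is abelian and is contained in $\FC(N)$.
\end{prop}
\begin{proof}
Let $S_0\subseteq A$ and $T_0\subseteq B$ be finite sets closed under inversion, and let $S$ and $T$ be the sets of all $G$-conjugates of their elements. Put
\[ N=\langle S\rangle'\cap\langle T\rangle'. \]
Any finite subset of $K$ lies in $\langle S\rangle\cap\langle T\rangle$ for suitable $S_0$ and $T_0$, so any finite subset of $K'$ lies in such an $N$.

\vspace{2mm}

Let $u\in R$. We claim that $u^T$ is finite. If not, then there is $b\in T_0$ for which the function $w\mapsto u^{b^w}$ on $G$ takes infinitely many values. Choose an ultrafilter $\mathcal{U}$ on $G$ containing the complement of every fibre of this function, and consider the subgroup
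\[ D=\{g\in G: w\mapsto g^{b^w}\mbox{ is constant on some member of }\mathcal{U}\}. \]
By construction, we have $u\notin D$.

\vspace{2mm}

For each $s\in S$, write $s=a^v$ with $a\in S_0$ and $v\in G$. By Lemma \ref{lem:swap}, there is a single pair $(x_s,y_s)\in\Sigma(a,b)$ such that
\[ sb^w=y_s^w\,\widetilde{s},\mbox{ where }\widetilde{s}=x_s^v, \]
for all $w$ in some member of $\mathcal{U}$. If $s,t\in S$ satisfy $y_s=y_t$, then
\[ (s^{-1}t)^{b^w}=(sb^w)^{-1}(tb^w)=\widetilde{s}^{\,-1}\,\widetilde{t} \]
on a member of $\mathcal{U}$, and so $s^{-1}t\in D$. But $y_s$ takes only finitely many values. Hence $S$ is covered by finitely many left cosets of $D$, and since $S=S^{-1}$, by finitely many right cosets. Applying Lemma \ref{lem:trofimov} to the action of $\langle S\rangle$ on the right cosets of $D$, we see that $D\cap\langle S\rangle'$ has finite index in $\langle S\rangle'$. This gives $R\leq D$, which is a contradiction.

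\vspace{2mm}

We may now apply Lemma \ref{lem:trofimov} again, to the action of $\langle T\rangle$ on $G$ by conjugation, and deduce that $u^N$ is finite. Then $C_N(u)$ has finite index in $N$ and so contains $R$. This proves both claims.
\end{proof}

\section{Some calculations with group actions}\label{sec:actions}

An action of $G$ by automorphisms on a group $V$ shall be called an \emph{It\^{o} action} if for all $v\in V$, all $a,a'\in A$, and all $b,b'\in B$, we have
\begin{equation}\label{ito}
\begin{cases}
[v,a]^b=[v,a'] &\mbox{whenever }ab=b'a',\\
[v,b]^a=[v,b'] &\mbox{whenever }ba=a'b'.
\end{cases}
\end{equation}
Clearly a Cartesian product of It\^{o} actions is an It\^{o} action. By a \emph{normal section} of $G$, we mean a quotient $L/L_0$, where $L_0\leq L$ are both normal in $G$.

\begin{prop}\label{prop:germ}
Let $H$ be a normal section of $G$ which is abelian or residually finite. There is an It\^{o} action of $G$ on a group $V_H$ such that every element of $C_G(V_H)$ is finitary on $H$.
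\end{prop}
\begin{proof}
Give $H$ the Bohr topology, which is the coarsest one making all homomorphisms from $H$ to compact Hausdorff groups continuous. This is a group topology, every automorphism of $H$ is continuous, and a subgroup is open exactly when it has finite index. By the hypothesis on $H$, it is Hausdorff.

\vspace{2mm}

We first show that each identity in (\ref{ito}) holds for all $v$ in some neighbourhood of $1$ in $H$. Factoring out $L_0$, we may assume for this purpose that $H$ is a normal subgroup of $G$. Let $ab=b'a'$. By Lemma \ref{lem:swap}, the finitely many sets
\[ H(x,y)=\{v\in H:a^vb=yx^v\},\mbox{ where }(x,y)\in\Sigma(a,b), \]
cover $H$. Each of them is closed, because its defining equation says that the continuous map $v\mapsto[a,v]^b[x,v]^{-1}$ takes the value $(ab)^{-1}yx$. Hence, the sets $H(x,y)$ which contain $1$ already cover a neighbourhood $W$ of $1$.

\vspace{2mm}

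For each such pair $(x,y)$, we have $yx=ab=b'a'$. The element $xa'^{-1}$ then lies in $A\cap B$, so its centralizer in $H$ is open by Lemma \ref{lem:index}. Shrinking $W$, we may assume that $W$ centralizes all of these elements. For $v\in W$ and a suitable pair $(x,y)$, we now compute that
\[ [v,a]^b=(a^vb)^{-1}(ab)=(yx^v)^{-1}(yx)=[v,x]=[v,a']. \]
The second identity follows by symmetry.

\vspace{2mm}

Let $V_H$ be the group of nets $(v_W)$ in $H$, indexed by the neighbourhoods $W$ of $1$, which converge to $1$, taken modulo the nets which are eventually equal to $1$. By the above, the action of $G$ on $V_H$ is an It\^{o} action. If $g$ is not finitary on $H$, then $C_H(g)$ is not open. We may then pick $v_W\in W\setminus C_H(g)$ for every $W$, and this defines an element of $V_H$ which is moved by $g$.
\end{proof}

The rest of this section is devoted to the proof of:

\begin{prop}\label{prop:action}
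For any It\^{o} action of $G$ on a group $V$, the image of $K'$ in $G/C_G(V)$ lies in the FC-centre of $G/C_G(V)$.
\end{prop}

We shall only use that for given $a$ and $b$, there exist $a'\in A$ and $b'\in B$ for which the two identities in (\ref{ito}) hold for all $v$. This property passes to $G/C_G(V)$, so we may regard $G$ as a group of automorphisms of $V$. The first step is essentially the calculation of \cite{Ito}.

\begin{lem}\label{lem:U}
The subgroup $U=[V,A]\cap[V,B]$ is $G$-invariant and central in $[V,G]$, and it contains $[V,K]$.
\end{lem}
\begin{proof}
The subgroups $[V,A]$ and $[V,B]$ are normal in $V$, and by (\ref{ito}) they are $G$-invariant. Their product is $[V,G]$. Expanding both sides of $[vw,a]^b=[vw,a']$, we get
\[ [v,a']^{w^b}[w,a']=[v,a']^w[w,a']. \]
Thus $[v,a]^b$ commutes with $w^bw^{-1}$. For fixed $b$, the elements $[v,a]^b$ generate $[V,A]$, and it follows that $[V,A]$ centralizes $[V,B]$. Finally, the normal closure of $A$ acts trivially on $V/[V,A]$, so $[V,K]\leq[V,A]$. Similarly $[V,K]\leq[V,B]$.
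\end{proof}

Let $\mathcal{D}$ be the abelian group of all maps $V\to U$, written additively. It is a $G$-bimodule via $(g\delta h)(v)=\delta(v^g)^h$. For $g\in G$ and $\delta\in\mathcal{D}$, let $g+\delta$ denote the map $v\mapsto v^g\delta(v)$ from $V$ to itself. Composing maps from left to right, we have
\[ h(g+\delta)=hg+h\delta\mbox{ and }(g+\delta)h=gh+\delta h\mbox{ for all }h\in G. \]
Hence, the set
\[ \mathcal{B}=\{\delta\in\mathcal{D}:B+\delta=B\} \]
is a subgroup of $\mathcal{D}$ which is stable under left and right multiplication by $B$. For $y\in B$ and $g$ in the normal closure of $A$, define $\langle y,g\rangle\in\mathcal{D}$ by
\[ \langle y,g\rangle(v)=[[v,y],g]. \]

\begin{lem}\label{lem:B}
The following statements hold.
\begin{enumerate}[$(a)$]
\item We have $\langle y,g\rangle\in\mathcal{B}$ for all $y\in B$ and all $g$ in the normal closure of $A$.
\item For each $b\in B$, the map $\delta\mapsto\delta b-b\delta$ has finite image on $\mathcal{B}$.
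\end{enumerate}
\end{lem}
\begin{proof}[Proof of $(a)$]
First let $a\in A$. By (\ref{ito}), there is $y'\in B$ with $[v,y]^a=[v,y']$ for all $v$. This says that $y+\langle y,a\rangle=y'$, and it also gives $-\langle y,a\rangle=\langle y',a^{-1}\rangle$. For any $b\in B$, we have $\langle y,a\rangle b=\langle y,a'\rangle$ for some $a'\in A$, again by (\ref{ito}). Thus
\[ yb^{-1}+\langle y,a\rangle=(y+\langle y,a'\rangle)b^{-1}\in B. \]
Since $b$ is arbitrary, we get $B+\langle y,a\rangle\subseteq B$. The same holds for $-\langle y,a\rangle$, whence $\langle y,a\rangle\in\mathcal{B}$. It follows that
\[ \langle y,a^b\rangle=b^{-1}\langle y^{b^{-1}},a\rangle b\in\mathcal{B}\mbox{ for all }b\in B. \]
Every element of the normal closure of $A$ is a product of such conjugates $a^b$. If $\langle y,g\rangle\in\mathcal{B}$, then $y_1=y+\langle y,g\rangle$ lies in $B$ and satisfies $[v,y]^g=[v,y_1]$, so that
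\[ \langle y,gh\rangle=\langle y,g\rangle+\langle y_1,h\rangle. \]
The claim now follows by induction on the length of the product.
\end{proof}
\begin{proof}[Proof of $(b)$]
Let $\mathcal{C}$ be the kernel of this additive map on $\mathcal{B}$. If $y=1+\delta$ with $\delta\in\mathcal{B}$, then
\[ (1+\gamma)y=1+(\delta+\gamma y)\mbox{ for all }\gamma\in\mathcal{B},\mbox{ and }y^{-1}=1-\delta y^{-1}. \]
Hence $1+\mathcal{B}$ is a subgroup of $B$, and the centralizer of $b$ in it is $1+\mathcal{C}$. Since $B$ is an FC-group, there are finitely many $y_i=1+\delta_i$ such that the cosets $(1+\mathcal{C})y_i$ cover $1+\mathcal{B}$. This means that the additive cosets $\delta_i+\mathcal{C}y_i$ cover $\mathcal{B}$. Each $\mathcal{C}y_i$ has the same index in $\mathcal{B}$ as $\mathcal{C}$, so this index is finite by Lemma \ref{lem:neumann}.
\end{proof}

For $k\in K$, we have $k=1+\delta_k$, where $\delta_k\in\mathcal{D}$ is given by $\delta_k(v)=[v,k]$. Lemma \ref{lem:U} implies that
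\begin{equation}\label{additive}
\delta_k(vw)=\delta_k(v)\delta_k(w)\mbox{ for all }v\in V\mbox{ and }w\in[V,G].
\end{equation}

\begin{lem}\label{lem:left}
For any $k\in K$, the left orbit $G\delta_k$ is finite.
\end{lem}
\begin{proof}
Since $\delta_{kl}=\delta_l+\delta_kl$ and $\delta_{k^{-1}}=-\delta_kk^{-1}$, we may assume that $k=[a,b]$ with $a\in A$ and $b\in B$. It suffices to consider $\kappa=ba\,\delta_k$, which is given by
\[ \kappa(v)=(v^{ba})^{-1}v^{ab}. \]
Let $y\in C_B(b)$. By (\ref{additive}), we have $(y\kappa-\kappa)(v)=\kappa([v,y])$. On the other hand,
\begin{align*}
[v,y]^{ba}&=[v^b,y]^a=[v^b,y]\cdot\langle y,a\rangle(v^b),\\
[v,y]^{ab}&=\bigl([v,y]\cdot\langle y,a\rangle(v)\bigr)^b=[v^b,y]\cdot\langle y,a\rangle(v)^b.
\end{align*}
We deduce that
\[ y\kappa-\kappa=\langle y,a\rangle b-b\langle y,a\rangle, \]
and by Lemma \ref{lem:B}, this takes only finitely many values as $y$ varies. Thus $B\kappa$ is finite. Interchanging $(A,a)$ with $(B,b)$ replaces $\kappa$ by $-\kappa$, so $A\kappa$ is finite as well. Now apply Lemma \ref{lem:index} to the stabilizer of $\kappa$.
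\end{proof}

\begin{lem}\label{lem:right}
For any $k,l\in K$, there is a subgroup of finite index in $G$ which fixes $[[v,l],k]$ for all $v\in V$.
\end{lem}
\begin{proof}
Let $y\in B$ and put $\delta=\langle y,k\rangle$. By (\ref{additive}), we have $\delta=y\delta_k-\delta_k$, so $B\delta$ is finite by Lemma \ref{lem:left}. By Lemma \ref{lem:B}(a), the map $1+\delta$ is an element of the FC-group $B$. Hence, all $b$ in some subgroup of finite index in $B$ satisfy both $b\delta=\delta$ and $b\delta=\delta b$. This subgroup fixes $[[v,y],k]$ for all $v\in V$.

\vspace{2mm}

Now write $l=g_1\cdots g_r$, where each $g_i$ has the form $y^a$ with $y\in B$ and $a\in A$. By (\ref{ito}), we have
\[ [w,y^a]=[w^{a^{-1}},y]^a=[w^{a^{-1}},y']\mbox{ for all }w\in V, \]
where $y'\in B$ does not depend on $w$. It follows that there exist $y_1,\dots,y_r\in B$ such that every $[v,l]$ has the form $[w_1,y_1]\cdots[w_r,y_r]$ with $w_i\in V$. By (\ref{additive}), we then have
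\[ [[v,l],k]=[[w_1,y_1],k]\cdots[[w_r,y_r],k]. \]
Thus, a subgroup of finite index in $B$ fixes all of the elements $[[v,l],k]$. The same is true for $A$ by symmetry, and Lemma \ref{lem:index} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:action}]
It is enough to show that $u=[k,l]$ has finitely many conjugates for all $k,l\in K$. Since $U$ is abelian, comparing
\begin{align*}
v^{kl}&=v\,[v,l]\,[v,k]\,[[v,k],l],\\
v^{lk}&=v\,[v,k]\,[v,l]\,[[v,l],k],
\end{align*}
and using $kl=lku$, we obtain
\[ \delta_u(v^{lk})=[[v,k],l]\cdot[[v,l],k]^{-1}\mbox{ for all }v\in V. \]
By Lemmas \ref{lem:left} and \ref{lem:right}, we then have $g\delta_u=\delta_u=\delta_ug$ for all $g$ in some subgroup of finite index in $G$. Every such $g$ commutes with $u=1+\delta_u$.
\end{proof}

\section{Normal subgroups with finitary action}\label{sec:finitary}

In this section, we shall prove the following.

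\begin{prop}\label{prop:finitary}
Let $Q$ be a normal subgroup of $G$. If every element of $Q$ is finitary on the normal closure in $G$ of every element of $Q$, then $Q'$ is an FC-group.
\end{prop}

In what follows, fix such a subgroup $Q$. For any subgroup $H$ of $G$, put
\[ Q_H=\{u\in Q:u^H\mbox{ is finite}\}, \]
which is a subgroup of $Q$ normalized by $H$. Let us also define
\[ F=Q_G\mbox{ and }Z=\{z\in Q:[z,Q]\leq F\}. \]
Both $F$ and $Z$ are normal in $G$. Our strategy is to show that $Q'\leq ZQ_AQ_B$, and that each of the three factors has finite orbits on $Q'$.

\begin{lem}\label{lem:generic}
Let $H$ be any subgroup of $G$.
\begin{enumerate}[$(a)$]
\item For any $u,c\in Q$, the set $\{h\in H:[u^h,c]\notin Q_H\}$ is small in $H$.
\item If $[Q,H]\leq L\leq Q_H$ for some normal subgroup $L$ of $Q$, then $Q'\leq Q_H$.
\item The subgroups $Q_A$ and $Q_B$ are normal in $Q$.
\end{enumerate}
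\end{lem}
\begin{proof}
By hypothesis, the elements $\sigma=[u^h,c]$ and $\tau=[u,c^{h^{-1}}]$ take only finitely many values as $h$ varies, and $\tau^h=\sigma$. For fixed $\sigma$ and $\tau$, the solutions $h\in H$ of this equation, if any, form a coset of $C_H(\sigma)$. This subgroup has infinite index when $\sigma\notin Q_H$, and (a) follows.

\vspace{2mm}

For (b), let $u,c\in Q$. By (a), there is $h\in H$ with $[u^h,c]\in Q_H$. Since $u^h\equiv u$ modulo $L$, we have $[u,c]\in[u^h,c]L\subseteq Q_H$.

\vspace{2mm}

For (c), let $u\in Q_A$ and $c\in Q$. The finite set $\{[c^g,u]:g\in G\}$ is invariant under $C_A(u)$, which has finite index in $A$. Hence $[c,u]\in Q_A$. The same argument applies to $Q_B$.
\end{proof}

\begin{lem}\label{lem:support}
Let $x\in A\cap QB$ and $c,d\in Q$. Then $[x^g,c]$ takes only finitely many values for $g\in G$, and the set
\[ X=\{g\in G:[[x^g,c],d]\notin F\} \]
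is small in $G$.
\end{lem}
\begin{proof}
Write $x=ny$ with $n\in Q$ and $y\in B$, and let $N$ be the normal closure of $n$. By Lemma \ref{lem:index} applied to $G/N$, the conjugates of $x$ lie in finitely many cosets $x_iN$. Each $c^{x_i}$ is finitary on $N$, so $c^{x^g}$ takes only finitely many values. This proves the first claim, and so
\[ C=\{c,d\}\cup\{[x^g,c]:g\in G\} \]
is a finite subset of $Q$. Let $Y\subseteq Q$ be a finite set as in Lemma \ref{lem:displacement}, for the normal subgroup $Q$ and the element $x$. By Lemma \ref{lem:generic}(a), both of
\begin{align*}
X_1&=\{h\in G:[e^h,e']\notin F\mbox{ for some }e,e'\in C\},\\
X_2&=\{h\in G:[d^h,z]\notin F\mbox{ for some }z\in Y\}
\end{align*}
are small in $G$. Cover $X_2$ by cosets $H_1t_1,\dots,H_rt_r$ of subgroups of infinite index.

\vspace{2mm}

Suppose that $X$ is not small, and put $m=2r+1$. We may then choose, one after another, elements $g_1,\dots,g_m\in X^{-1}$ such that
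\begin{equation}\label{apart}
g_jg_i^{-1}\notin X_1\cup H_1\cup\cdots\cup H_r\mbox{ for all }i<j.
\end{equation}
Put $c_i=c^{g_i}$, $d_i=d^{g_i}$, and $e_i=[x,c_i]$. All three of them lie in $C^{g_i}$, and
\[ [e_i,d_i]=[[x^{g_i^{-1}},c],d]^{g_i}\notin F. \]
By (\ref{apart}), the sets $C^{g_i}$ and $C^{g_j}$ commute elementwise modulo $F$ for $i\neq j$. For the product $g=c_1\cdots c_m\in Q$, we therefore have
\[ [x,g]\equiv e_1\cdots e_m\mbox{ and }[[x,g],d_i]\equiv[e_i,d_i]\not\equiv1\pmod F \]
for every $i$. But $[x,g]=z_1^{h_1}z_2^{h_2}$ for some $z_1,z_2\in Y$ and $h_1,h_2\in G$. Thus, for each $i$, there is $k\in\{1,2\}$ such that $d_i$ does not commute with $z_k^{h_k}$ modulo $F$. This means that $g_ih_k^{-1}\in X_2$, so $g_i$ lies in one of the $2r$ cosets $H_\ell t_\ell h_k$. Two of the $g_i$ must then lie in the same coset, which contradicts (\ref{apart}).
\end{proof}

\begin{lem}\label{lem:cover}
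We have $Q'\leq ZQ_AQ_B$.
\end{lem}
\begin{proof}
Let $c,n\in Q$, and write $n=xy$ with $x\in A$ and $y\in B$. Then $x\in A\cap QB$. The subgroup $C_B(y)$ is not small in $B$. Hence, by Lemmas \ref{lem:generic}(a) and \ref{lem:support}, it has a subset $B_0$, not small in $B$, such that
\begin{enumerate}[(1)]
\item $[n^\beta,c]\in Q_B$ for all $\beta\in B_0$,
\item $[x^\beta,c]$ takes the same value $z$ for all $\beta\in B_0$.
\end{enumerate}
For any $d\in Q$, the set $X$ in Lemma \ref{lem:support} is invariant under left multiplication by $C_A(x)$. By Lemma \ref{lem:small}, it cannot contain $B_0$, and so $[z,d]\in F$. This shows that $z\in Z$. For $\beta\in B_0$, we have $x^\beta=n^\beta y^{-1}$, whence
\[ z=[n^\beta,c]^{y^{-1}}[y^{-1},c]. \]
It follows that $[y^{-1},c]\in ZQ_B$. Since $c\in Q$ is arbitrary and $ZQ_B$ is normalized by both $Q$ and $B$, we conclude that $y$ acts trivially on $Q/ZQ_B$.

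\vspace{2mm}

Applying this to $n^{-1}=y^{-1}x^{-1}$ with $A$ and $B$ interchanged, we see that $x$ acts trivially on $Q/ZQ_A$. Therefore
\[ [c,n]=[c,x][c^x,y]\in ZQ_A\cdot ZQ_B=ZQ_AQ_B, \]
and the right hand side is a subgroup by Lemma \ref{lem:generic}(c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finitary}]
Taking $L=F$ in Lemma \ref{lem:generic}(b), first with $H=Z$ and then with $H=\FC(G)$, we see that $Z$ and $\FC(G)$ have finite orbits on $Q'$.

\vspace{2mm}

Next, let $ab\in Q_A$ with $a\in A$ and $b\in B$. Then $b^A$ and $b^B$ are both finite, so $b\in\FC(G)$ by Lemma \ref{lem:index}. Thus $Q_A\leq A\cdot\FC(G)$. Put $L=Q'\cap Q_A$, which is normal in $Q$ and contains $[Q,Q_A]$. For $u\in L$, the set $u^A$ is a finite subset of $Q'$, and so
\[ u^{Q_A}\subseteq(u^A)^{\FC(G)} \]
is finite. Hence Lemma \ref{lem:generic}(b) applies with $H=Q_A$, and $Q_A$ has finite orbits on $Q'$. So does $Q_B$ by symmetry. By Lemma \ref{lem:cover}, we conclude that
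\[ u^{Q'}\subseteq((u^Z)^{Q_A})^{Q_B} \]
is finite for every $u\in Q'$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We already know that $G/K$ is an FC-group. Let $V$ be the Cartesian product of the groups $V_H$ from Proposition \ref{prop:germ}, where $H$ ranges over all normal sections of $G$ which are abelian or residually finite. Put
\[ P=K'\cap C_G(V). \]
Then $P$ is normal in $G$, and $K'/P$ is an FC-group by Proposition \ref{prop:action}. It remains to show that $P''$ is an FC-group. By Proposition \ref{prop:finitary} with $Q=P'$, it suffices to prove that for all $g_1,g_2,c\in P$, the commutator $u=[g_1,g_2]$ is finitary on the normal closure of $c$.

\vspace{2mm}

Choose $N$ and $R$ as in Proposition \ref{prop:local} with $g_1,g_2,c\in N$. Both $R$ and $N/R$ are normal sections of $G$, the former being abelian and the latter residually finite. Thus $g_1$ and $g_2$ are finitary on both of them. In particular, the subgroups $[R,g_1]$ and $[R,g_2]$ are finite. Since $R$ is abelian and $R\leq\FC(N)$, they lie in a finite normal subgroup $L$ of $N$ with $L\leq R$.

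\vspace{2mm}

Let $N_1/R$ be the centralizer of $\langle g_1,g_2\rangle$ in $N/R$, which has finite index. For any $n\in N_1$, the elements $[n,g_1]$ and $[n,g_2]$ lie in $R$, and so
\[ n^{g_1g_2}\equiv n[n,g_2][n,g_1]=n[n,g_1][n,g_2]\equiv n^{g_2g_1}\pmod L. \]
Hence $u$ acts trivially on $N_1/L$, and $[n,u]$ takes at most $|L|$ values for $n\in N_1$. This shows that $u$ is finitary on $N$, and thus on the normal closure of $c$. $\square$

\begin{proof}[Proof of Corollary \ref{cor:brace}]
Let $(X,\cdot,\circ)$ be the skew brace. The multiplicative group $(X,\circ)$ acts by automorphisms on the additive group $(X,\cdot)$ via $\lambda_x(y)=x^{-1}\cdot(x\circ y)$; see \cite{GV}. The corresponding semidirect product $(X,\cdot)\rtimes(X,\circ)$ is the product of its subgroups
\[ \{(x,x):x\in X\}\mbox{ and }\{(1,x):x\in X\}, \]
both of which are isomorphic to $(X,\circ)$. By Theorem \ref{thm:main}, it has FC-length at most $6$, and then so does its subgroup $(X,\cdot)$.
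\end{proof}

\section{Proof of Theorem \ref{thm:KW}}\label{sec:KW}

The hypotheses pass to quotients. Suppose then, for a contradiction, that $G\neq1$ has no non-trivial abelian normal subgroup. By Theorem \ref{thm:main}, there is a non-trivial normal FC-subgroup $N$, and its centre must be trivial. An FC-group with trivial centre is periodic and is the union of its finite normal subgroups \cite[Section 14.5]{Robinson}. Hence $N$ has finite minimal normal subgroups. None of them is abelian, since the abelian ones generate an abelian normal subgroup of $G$. Together, they therefore generate a non-trivial normal subgroup $S$ of $G$ which is a restricted direct product of non-abelian finite simple groups. Let $\Omega$ be the set of these simple factors, which are permuted by $G$. Put
\[ A_1=A\cap SB,\,\ B_1=B\cap SA,\,\ X=SA\cap SB. \]
Then $S\leq X$ and $X=A_1B_1$; see \cite[Lemma 1.1.4]{AFG}.

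\vspace{2mm}

We claim that each $x\in A_1$ centralizes all but finitely many members of $\Omega$. Otherwise, for any $m$, we could find $S_1,\dots,S_m\in\Omega$ such that the sets $\{S_i,S_i^x\}$ are pairwise disjoint, together with elements $g_i\in S_i$ which do not commute with $x$. Then $[x,g_1\cdots g_m]$ would have at least $m$ non-trivial components. But by Lemma \ref{lem:displacement}, the number of non-trivial components of $[x,g]$ is bounded for $g\in S$.

\vspace{2mm}

If a member of $\Omega$ is not centralized by some $x\in A_1$, then every member of its $A_1$-orbit fails to be centralized by one of the finitely many $A_1$-conjugates of $x$. Hence $A_1$ has finite orbits on $\Omega$, and similarly so does $B_1$. It follows that $X=A_1B_1$ has finite orbits on $\Omega$. The product $T$ of the members of one such orbit is a finite normal subgroup of $X$. Now $X/C_X(T)$ is a finite product of two nilpotent groups, and it contains a copy of the insoluble group $T$. This contradicts Proposition \ref{prop:KW}. $\square$

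\section{Two examples}\label{sec:ex}

We end with two products of an abelian group and an FC-group. They show in which ways the conclusion of Theorem \ref{thm:main} cannot be strengthened.

\subsection{First example}

Let $T$ be a non-abelian finite simple group. The restricted wreath product $G=T\wr\mathbb{Z}$ is the product of $\mathbb{Z}$ and the base group, which is an FC-group. Its FC-centre is trivial, and every subgroup of finite index contains a copy of $T$. Thus, even a finitely generated product of two FC-groups need not be FC-hypercentral or soluble-by-finite.

\subsection{Second example}

Let $V$ be a vector space over $\mathbb{F}_3$ with basis $e_{nm},f_{nm}$, where $n,m\geq1$. For each $n$, define linear maps $r_n$ and $s_n$ by
\[ r_n:e_{nm}\mapsto e_{nm}+f_{nm}\mbox{ and }s_n:e_{nm}\mapsto-e_{nm}\mbox{ for all }m, \]
with all other basis vectors being fixed. Together, these maps generate the restricted direct product $D$ of the groups $\langle r_n,s_n\rangle$ of order $6$. Let $t$ be the linear map which fixes every $e_{nm}$ and negates every $f_{nm}$. It inverts each $r_n$ and commutes with each $s_n$. Then
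\[ G=V\rtimes(D\langle t\rangle) \]
is the product of its subgroups
\[ A=\langle e_{nm}:n,m\geq1\rangle\times\langle t\rangle\mbox{ and }B=\langle f_{nm}:n,m\geq1\rangle\times D, \]
where $A$ is abelian and $B$ is an FC-group.

\begin{prop}
The group $G$ has FC-length at least $3$.
\end{prop}
\begin{proof}
Let $H$ be a normal subgroup such that $G/H$ is an FC-group. We need to show that $H$ is not an FC-group. The commutators $[r_n,t]=r_n$ fall into finitely many cosets of $H$, so
\[ h=r_nr_k^{-1}\in H\mbox{ for some }n\neq k. \]
For this $n$, the commutators $[e_{nm},s_n]=e_{nm}$ also fall into finitely many cosets of $H$. Hence, there is $m_0$ such that $e_{nm}-e_{nm_0}\in H$ for infinitely many $m$. The elements
\[ [e_{nm}-e_{nm_0},h]=f_{nm}-f_{nm_0} \]
are pairwise distinct, and so $h$ has infinitely many conjugates in $H$.
\end{proof}

\end{document}
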